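\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{condition}[definition]{Condition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
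\newcommand{\IS}{\mathrm{IS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}[1]{\mathbbm{1}(#1)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\bf \Large Elicitable Predictive Intervals and Ellipsoids: Classification, Uniqueness, and Length
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We determine all predictive intervals, and all predictive ellipsoids in any dimension, that have exact nominal coverage, are affine equivariant, and are elicitable. They form an explicit family with two parameters. No continuity, smoothness or invariance is assumed of the scoring function. It turns out to be unique up to equivalence, except for the equal-tailed and the mean-preserving interval. The classification yields the exact price of elicitability. In the worst case, every such interval exceeds the shortest one by a factor of at least two. For coverage above one half this bound is attained by adding a multiple of the absolute error of the midpoint to the Winkler score. For ellipsoids the worst-case factor is infinite. Still, for each fixed distribution, and uniformly over log-concave ones, members of the family come arbitrarily close to minimal size.
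\end{abstract}

\section{Introduction} \label{sec:introduction}

A user of interval forecasts usually wants two things. The interval should contain the outcome with a stated probability $1-\alpha$, and it should be short. To compare forecasters, or to fit a model by minimizing a loss, the type of interval requested must also be elicitable, that is, it must be the optimal report under some scoring function \citep{Gneiting2011}. \citet{Askanazi2018} raised the problem of finding loss functions that reconcile these demands.

So far, types of intervals have been examined one at a time. The equal-tailed interval is elicited by the interval score of \citet{Winkler1972}, see also \citet{GneitingRaftery2007}. There is no scoring function whose optimal reports are all intervals with nominal coverage, and none whose optimal reports are the shortest ones \citep{LambertShoham2009, BrehmerGneiting2021, Fissler2021}. Subject to smoothness conditions, intervals centered at the mean or the median are not elicitable either \citep{Fissler2021}. On the other hand, \citet{Pouplin2024} and \citet{Anand2024} have proposed losses that enforce nominal coverage without targeting fixed quantiles. Thus it is natural to ask which intervals can be elicited at all, and how short they can be.

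We answer both questions for intervals that do not depend on the origin, unit, or orientation of the measurement scale. The same arguments apply to ellipsoids for multivariate outcomes. \citet{BrehmerGneiting2021} and \citet{FisslerZiegel2019} fix a functional and use invariance to select one of its scoring functions. Here the functional is unknown, and the invariance of its scoring function is a conclusion.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} contains the results. We introduce a family of power scores and prove that it accounts for every elicitable equivariant region with nominal coverage. With two exceptions, such a region has only one strictly consistent scoring function. For these functionals, this answers the question of \citet{BrehmerGneiting2021} of when scoring functions are essentially unique. We then show that an elicitable interval can be guaranteed to be at most twice as long as the shortest interval, and that the factor two is optimal. Section~\ref{sec:discussion} discusses consequences and limitations. Proofs are in the Appendix.

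\section{Predictive regions and elicitability} \label{sec:setting}

Fix $\alpha \in (0,1)$, and let the outcome $Y$ take values in $\real^d$, where $d \ge 1$. Let $B$ be the closed unit ball and $G$ the group of invertible affine maps of $\real^d$. The action domain is the manifold of ellipsoids,
\[
\sA = \{ gB : g \in G \}.
\]
For $E = gB$ we define the \textit{radius} of $E$ and the \textit{distance} of $y$ from its center by
\[
r(E) = |\det g|^{1/d} \qquad \text{and} \qquad R_E(y) = r(E) \, |g^{-1} y|.
\]
Neither depends on the choice of $g$, and $E = \{ y : R_E(y) \le r(E) \}$. If $d = 1$, then $E = [m-r, m+r]$ is an interval and $R_E(y) = |y-m|$.

We write $gF$ for the image of a distribution $F$ under $g$, and $F(E)$ for the probability of $E$. On the real line, $F(x)$ is the cumulative distribution function. The class $\cF$ of possible distributions is subject to the following condition throughout.

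\begin{condition} \label{cond:class}
The class $\cF$ is closed under $G$, and its members have strictly positive Lebesgue densities. For some $k > d$, it contains every distribution with a continuous density that lies between two positive multiples of $w(y) = (1+|y|^2)^{-k/2}$.
\end{condition}

The exponent $k$ may be arbitrarily large. For example, for any $q \ge 0$ we can take the class $\cF_q$ of all distributions with a positive density and a finite moment of order $q$. Functionals on larger classes are covered by restriction.

\begin{definition}
An \textit{equivariant predictive region} at level $\alpha$ is a functional $T : \cF \to 2^\sA$ with nonempty values such that, for all $F \in \cF$,
\begin{enumerate}[label=(\roman*)]
\item $F(E) = 1-\alpha$ for every $E \in T(F)$;
\item $T(gF) = \{ gE : E \in T(F) \}$ for every $g \in G$.
\end{enumerate}
\end{definition}

For $d = 1$, property (i) says that $T$ selects guaranteed coverage intervals in the sense of \citet{BrehmerGneiting2021}. The equal-tailed interval is an equivariant predictive region. So is the set of ellipsoids that attain
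\[
r_\alpha(F) = \min \{ r(E) : E \in \sA, \ F(E) \ge 1-\alpha \},
\]
which is the shortest interval if $d = 1$ and the minimum volume ellipsoid \citep{VanAelst2009} in general. The minimum exists by the following fact.

\begin{lemma} \label{le:compact}
If $F$ has a Lebesgue density and $\gamma, C > 0$, then the set of all $E \in \sA$ with $F(E) \ge \gamma$ and $r(E) \le C$ is compact.
\end{lemma}

A \textit{scoring function} is a Borel measurable map $S : \sA \times \real^d \to \real$ such that
\[
S^\circ(E,y) := S(E,y) - S(B,y)
\]
is integrable in $y$ for all $E \in \sA$ and $F \in \cF$. It is \textit{strictly consistent} for $T$ if, for all $F \in \cF$,
\begin{equation} \label{eq:consistency}
T(F) = \arg\min_{E \in \sA} \E_F S^\circ(E,Y),
\end{equation}
and $T$ is \textit{elicitable} if such an $S$ exists. This is the usual definition, except that only score differences need to be integrable. We call $S'$ \textit{equivalent} to $S$ if there are $\lambda > 0$ and a function $h$ such that, for every $E$, we have $S'(E,y) = \lambda S(E,y) + h(y)$ for Lebesgue almost all $y$.

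\section{Elicitable intervals and ellipsoids} \label{sec:main}

\subsection{Power scores} \label{sec:power}

Let $\varphi_p(t) = (t^p-1)/p$ for $p \ne 0$, and $\varphi_0(t) = \log t$. For $p, c \in \real$ we define the \textit{power score}
\begin{equation} \label{eq:power}
S_{p,c}(E,y) = \varphi_p(r) + \frac{1}{\alpha} \bigl( \varphi_p(R) - \varphi_p(r) \bigr)_+ + c \, \varphi_p(R),
\end{equation}
where $r = r(E)$ and $R = R_E(y)$. Its value at $R = 0$ is immaterial. The first term penalizes size, the second penalizes a miss, and the third depends on the center and shape of $E$ only. Whenever $S_{p,c}$ is a scoring function for $\cF$, we write $T_{p,c}$ for the functional that it defines via \eqref{eq:consistency}.

\begin{prop} \label{pr:power} \hfill
\begin{enumerate}[label=(\roman*)]
\item If $T_{p,c}$ has nonempty values, it is an equivariant predictive region at level $\alpha$.
\item The set $T_{p,c}(F)$ is nonempty if $p < 0$ and $c = 0$, if $p = c = 0$ and $\E_F \log(1+|Y|) < \infty$, and if $p > 0$, $c > -1$ and $\E_F |Y|^p < \infty$.
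\item If $T_{p,c}$ is defined and has nonempty values on some $\cF_q$, then either $p \le 0$ and $c = 0$, or $p > 0$ and $c \ge -1$.
\end{enumerate}
\end{prop}

Several members of the family are known. Minimizing the expectation of the first two terms in \eqref{eq:power} over $r$ gives the expected shortfall of $\varphi_p(R)$, by the formula of \citet{Rockafellar2002}. For $(p,c) = (2,0)$ this idea underlies the conditional minimum volume ellipsoid of \citet{Gotoh2008}. For $d = 1$, the centered tube loss of \citet{Anand2024} is $\alpha S_{1,-1}$, and the relaxed quantile regression loss of \citet{Pouplin2024} and its width-penalized version have $p = 2$. Two cases play a special role.

\begin{example}[equal-tailed interval] \label{ex:ETI}
Let $d = 1$. Then $S_{1,0}$ is equivalent to the Winkler score
\[
\IS_\alpha([a,b],y) = (b-a) + \frac{2}{\alpha}(a-y)_+ + \frac{2}{\alpha}(y-b)_+,
\]
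and $T_{1,0}$ is the equal-tailed interval. Every bounded, strictly increasing $\phi$ gives a further strictly consistent scoring function, namely $\IS_\alpha([\phi(a),\phi(b)],\phi(y))$.
\end{example}

\begin{example}[mean-preserving interval] \label{ex:MPI}
Let $d = 1$, and suppose that all members of $\cF$ have a finite mean. As an interval $E$ with $F(E) = 1-\alpha$ slides from left to right, $\E_F(Y \mid Y \in E)$ increases strictly and continuously, from below $\E_F Y$ to above it. Hence exactly one $E$ satisfies
\begin{equation} \label{eq:MPI}
F(E) = 1-\alpha \qquad \text{and} \qquad \E_F(Y \mid Y \in E) = \E_F Y.
\end{equation}
\citet{DeLeon2026} call it the mean-preserving interval and identify it as the target of the loss of \citet{Pouplin2024}. It has many other scoring functions. Let $\phi$ be strictly convex, let $\ell_E$ be the affine function that agrees with $\phi$ at the endpoints of $E$, and put
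\[
S_\phi(E,y) = (\one{y \notin E} - \alpha)(\phi(y) - \ell_E(y)).
\]
For any other interval $E'$, the function $\phi - \ell_{E'}$ is negative inside $E'$ and positive outside. Therefore
\[
S_\phi(E',y) - S_\phi(E,y) \ge (\one{y \notin E} - \alpha)(\ell_E(y) - \ell_{E'}(y)),
\]
with strict inequality almost everywhere on the symmetric difference of $E$ and $E'$. Under \eqref{eq:MPI} the right-hand side has mean zero, so $S_\phi$ is strictly consistent. The choice $\phi(y) = y^2$ gives $2\alpha S_{2,-1}$, so the mean-preserving interval is $T_{2,-1}$.
\end{example}

\subsection{Classification and uniqueness} \label{sec:classification}

Our main result is that there are no further elicitable regions, and no further cases with more than one scoring function.

\begin{theorem} \label{th:classification}
Let $d \ge 1$, let $\cF$ satisfy Condition~\ref{cond:class}, and let $T$ be an equivariant predictive region at level $\alpha$.
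\begin{enumerate}[label=(\roman*)]
\item The functional $T$ is elicitable if and only if $T = T_{p,c}$ for some $p, c \in \real$.
\item In this case every strictly consistent scoring function for $T$ is equivalent to $S_{p,c}$, unless $d = 1$ and $T$ is the equal-tailed or the mean-preserving interval.
\end{enumerate}
\end{theorem}

The functional $T$ may be set-valued and discontinuous, and its scoring function need only be measurable. The proof gains smoothness by averaging the score over the affine group, a device from representation theory \citep{Garding1947}. It then uses the symmetry of second derivatives, as in applications of Osband's principle \citep{Osband1985, FisslerZiegel2016}, but without an identification function being given. The coverage requirement forces the derivatives of the score to jump at the boundary of the region, and these jumps determine the score. The two exceptions arise because the boundary of an interval is disconnected.

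\subsection{The price of elicitability} \label{sec:price}

We measure the excess size of an equivariant predictive region $T$ by
\[
\Lambda(T) = \sup \left\{ \frac{r(E)}{r_\alpha(F)} : F \in \cF, \ E \in T(F) \right\}.
\]
For $d = 1$ this is the worst-case ratio of the reported length to the length of the shortest interval with the same coverage.

The equal-tailed interval can be arbitrarily poor in this respect. Let $\alpha < \frac12$, and let $F$ put mass $1 - \frac34 \alpha$ near $0$ and mass $\frac34 \alpha$ near $1$. As the two components concentrate, the equal-tailed interval tends to $[0,1]$, while $r_\alpha(F)$ tends to zero. A small change to the Winkler score removes this defect, and does so optimally.

\begin{theorem} \label{th:price}
Let $\cF$ satisfy Condition~\ref{cond:class}.
\begin{enumerate}[label=(\roman*)]
\item Let $d = 1$, $\alpha < \frac12$, and $c \ge 1/(1-2\alpha)$. The scoring function
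\begin{equation} \label{eq:newscore}
\IS_\alpha([a,b],y) + 2c \left| y - \frac{a+b}{2} \right|
\end{equation}
is strictly consistent for $T_{1,c}$. This functional is single-valued, has coverage exactly $1-\alpha$, and satisfies $\Lambda(T_{1,c}) = 2$.
\item If $d = 1$, then $\Lambda(T) \ge 2$ for every elicitable equivariant predictive region $T$, at any level $\alpha \in (0,1)$.
\item If $d \ge 2$, then $\Lambda(T) = \infty$ for every elicitable equivariant predictive region $T$, at any level $\alpha \in (0,1)$.
\end{enumerate}
\end{theorem}

Like the Winkler score, \eqref{eq:newscore} is convex and piecewise linear in $(a,b)$, translation invariant, and positively homogeneous of order one. Its differences are bounded in $y$, so no moments are needed. If $F$ is symmetric, $T_{1,c}(F)$ is the equal-tailed interval.

The shortest interval and the minimum volume ellipsoid have $\Lambda = 1$. Parts (ii) and (iii) thus show that they are not elicitable, and quantify how far they are from being so.

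\subsection{Approximating the shortest interval} \label{sec:approximation}

The lower bounds in Theorem~\ref{th:price} come from distributions for which $r_\beta(F)$ rises steeply as $\beta$ drops below $\alpha$. This is the only obstruction. For $p < 0$ the score $S_{p,0}$ is bounded in $y$, and $T_{p,0}$ is an elicitable equivariant predictive region on every class $\cF$.

\begin{theorem} \label{th:approximation}
Let $d \ge 1$, $F \in \cF$, and $E_p \in T_{p,0}(F)$ for $p < 0$.
\begin{enumerate}[label=(\roman*)]
\item For all $\beta \in (0,\alpha)$,
\[
r(E_p) \le \left( \frac{\alpha}{\alpha-\beta} \right)^{1/|p|} r_\beta(F).
\]
\item As $p \to -\infty$ we have $r(E_p) \to r_\alpha(F)$. If the minimum volume ellipsoid is unique, then $E_p$ converges to it.
\item If $F$ is log-concave, then
\[
\frac{r(E_p)}{r_\alpha(F)} \le \left( 1 + \frac{2}{|p|} \right) \left( 1 - \alpha^{1/|p|} \right)^{-1/|p|}.
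\]
This bound does not depend on $F$ or $d$, and it is $1 + O(\log|p| / |p|)$ as $p \to -\infty$.
\end{enumerate}
\end{theorem}

The approximation concerns size only. The coverage of $E_p$ equals $1-\alpha$ for every $p$.

\section{Discussion} \label{sec:discussion}

Once nominal coverage and affine equivariance are required, the choice of an elicitable interval or ellipsoid reduces to the choice of two numbers. Apart from two cases, this also fixes the scoring function, so the ranking of forecasters does not depend on any further choice.

For users who want short intervals, the score \eqref{eq:newscore} with $c = 1/(1-2\alpha)$ offers the best possible worst-case guarantee, and linear models can be fitted to it by linear programming. It resembles the weighted interval score of \citet{Bracher2021}. There, however, the absolute error refers to a separately reported median and leaves the interval equal-tailed. In \eqref{eq:newscore} it refers to the midpoint and moves the interval. Negative powers get closer to the shortest interval for a given distribution. They are not convex in the report, and averages over forecast cases give much weight to cases with small regions. We have not studied their finite-sample behavior.

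Three questions are left open. First, equivariance includes reflections, so deliberately asymmetric intervals are not classified. Second, we require exact coverage, and we do not know whether allowing higher coverage can lower the factor two. Third, Condition~\ref{cond:class} does not cover classes that contain light-tailed distributions only.

\section*{Appendix: Proofs}

\subsection*{Proof of Lemma~\ref{le:compact}}

Choose a ball $D$ with $F(D) > 1 - \gamma/2$. Then $F(E \cap D) \ge \gamma/2$, so by absolute continuity the volume of $E \cap D$ is bounded away from zero. Hence so is the smallest semi-axis of $E$. The bound on $r(E)$ now bounds the largest semi-axis, and since $E$ meets $D$, its center is bounded. Finally, $F(E)$ and $r(E)$ are continuous in $E$.

\subsection*{Proof of Proposition~\ref{pr:power}}

Let $E_t$ be the concentric dilate of $E$ with radius $t$. Differentiating \eqref{eq:power} in $r$ gives
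\begin{equation} \label{eq:radial}
S_{p,c}(E_t,y) - S_{p,c}(E_s,y) = \frac{1}{\alpha} \int_s^t \bigl( \one{y \in E_z} - (1-\alpha) \bigr) z^{p-1} \dd z.
\end{equation}
As $F(E_z)$ increases strictly and continuously from $0$ to $1$, the unique best dilate has coverage $1-\alpha$. Moreover, $\varphi_p(ts) = t^p \varphi_p(s) + \varphi_p(t)$, so that
\begin{equation} \label{eq:homogeneous}
S_{p,c}(gE,gy) = t^p S_{p,c}(E,y) + (1+c) \varphi_p(t), \qquad t = |\det g|^{1/d}.
\end{equation}
This proves (i).

In the cases listed in (ii), $\E_F S_{p,c}(E,Y)$ is finite and continuous in $E$, by dominated convergence. By \eqref{eq:radial} there is a minimizing sequence with coverage $1-\alpha$, and by Lemma~\ref{le:compact} it suffices to bound its radii. For $p > 0$ we use $S_{p,c} \ge \varphi_p(r) - c/p$ if $c \ge 0$, and $S_{p,c} \ge (1+c) \varphi_p(r)$ if $-1 < c < 0$. For $p = 0$ we use $S_{0,0} \ge \log r$. For $p < 0$ we have
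\begin{equation} \label{eq:sandwich}
1 - r^p \le |p| \, S_{p,0}(E,y) \le 1 - r^p \left( 1 - \frac{\one{y \notin E}}{\alpha} \right).
\end{equation}
The upper bound shows that the infimum of $|p| \, \E_F S_{p,0}(E,Y)$ is less than one, and then the lower bound controls the radii.

For (iii), let $p \le 0$ and $c \ne 0$. If $E$ is not centered at the origin, $S^\circ_{p,c}(E,\cdot)$ is essentially unbounded near the center of $E$, so it is not integrable under some member of $\cF_q$. Now let $p > 0$ and $c < -1$, and let $F$ be Gaussian. As $|m| \to \infty$, the expected score of the ball with center $m$ and radius $|m|$ is asymptotic to $(1+c)|m|^p/p$, so there is no minimizer.

\subsection*{Proof of Theorem~\ref{th:classification}}

The functional $T_{p,c}$ is elicitable by definition. So let $T$ be elicitable, and normalize its strictly consistent scoring functions by $S(B,\cdot) = 0$. After fixing notation we proceed in eight steps.

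\paragraph{Notation}
Let $\cC$ be the space of functions $f(y) = \Phi(1,y)$, where $\Phi$ is continuous on $\real^{1+d} \setminus \{0\}$ and positively homogeneous of degree $-k$. With the norm $\sup |f|/w$, it is isometric to the space of continuous functions on a closed hemisphere, and so is a separable Banach space. It contains the continuous functions with compact support. The weighted space $L^1(w)$ embeds isometrically in its dual via $v(f) = \int vf \dd y$.

Let $\cD$ be the dense subspace of $\cC$ for which $\Phi$ is smooth. It contains $C_c^\infty(\real^d)$. Let $\cC_+$ be the open convex cone $\{ f \in \cC : \inf f/w > 0 \}$, and let $\cD_+ = \cD \cap \cC_+$. By Condition~\ref{cond:class}, each $f \in \cC_+$ is proportional to the density of some $F \in \cF$, and we write $T(f) = T(F)$.

The group $G$ acts by $gf = |\det g|^{-1} f \circ g^{-1}$, which amounts to a linear substitution in $\Phi$. Hence the action preserves $\cC_+$ and $\cD$ and is jointly continuous on $G \times \cC$. For $f \in \cD$, the map $g \mapsto gf$ is smooth in the norm $\sup (|f| + (1+|y|)|\nabla f|)/w$.

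Let $\cW$ be the space of linear functionals on $\cD$ of the form
\[
v(f) = \int (a f + b \cdot \nabla f) \dd y, \qquad a \in L^1(w), \quad \frac{|b|}{1+|y|} \in L^1(w).
\]
For such $v$ the map $g \mapsto v(gf)$ is smooth. If $\zeta \in C_c^\infty$ equals one near the origin, dominated convergence gives
\begin{equation} \label{eq:cutoff}
v(f) = \lim_{t \to \infty} v\bigl( \zeta(\cdot/t) f \bigr).
\end{equation}
We may thus identify $v$ with a generalized function on $\real^d$.

The Lie algebra $\fg$ of $G$ consists of the vector fields $\xi(y) = My + b$, with flows $e^{t\xi} \in G$. We write $v \circ g^{-1}$ for $f \mapsto v(g^{-1}f)$, which agrees with composition when $v$ is a function, and put
\[
D_\xi v = \frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0} v \circ e^{-t\xi} = -\xi \cdot \nabla v.
\]
Let $\xi^\flat(u) = u \cdot \xi(u)$ be the normal component of $\xi$ on the unit sphere, and let $\sigma$ be surface measure there, or counting measure if $d = 1$. Suppose that, near the sphere, $v$ is a function that is smooth up to the sphere from either side, with jump $[v]$ taken as inner minus outer limit. Then the singular part of $D_\xi v$ near the sphere is $\xi^\flat [v] \sigma$. In particular,
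\[
V(y) := \one{y \in B} - (1-\alpha) \qquad \text{satisfies} \qquad D_\xi V = \xi^\flat \sigma.
\]

Let $K$ be the orthogonal group, and let $\fp \subseteq \fg$ consist of the fields with symmetric $M$. Then $n := \dim \fp = \dim \sA \ge 2$. The map $\xi \mapsto \xi^\flat$ is a $K$-equivariant isomorphism from $\fp$ onto the space $\cP = \cH_0 \oplus \cH_1 \oplus \cH_2$ of polynomials of degree at most two on the sphere. Here $\cH_j$ denotes the spherical harmonics of degree $j$, with $\cH_2 = 0$ if $d = 1$. Let $\fp_j$ be the preimage of $\cH_j$. Then $\fp_0$ is spanned by the dilation field $\iota(y) = y$. We use the standard fact that a $K$-equivariant linear map from $\cH_j$ to the generalized functions on the sphere is a multiple of the inclusion.

\paragraph{Step 1}
We show that for every strictly consistent $S$, the norm of $S(E,\cdot)$ in $L^1(w)$ is locally bounded in $E$.

The Bayes risk $H(f) = \inf_E \int S(E,y) f(y) \dd y$ is concave and upper semicontinuous on $\cC$. It is finite on $\cC_+$, because $T$ has nonempty values. A function with these properties on a Banach space is locally Lipschitz on the interior of the set where it is finite \citep[Propositions 1.6 and 3.3]{Phelps1993}. By equivariance there is an $f \in \cC_+$ with $B \in T(f)$. Then $S(gB,\cdot)$ is a supergradient of $H$ at $gf$, so its norm is at most a local Lipschitz constant of $H$. The claim follows as $g \mapsto gf$ is continuous.

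\paragraph{Step 2}
We construct smooth scoring functions.

Let $\mathrm{d}g$ be a right Haar measure on $G$. For a strictly consistent $S$ and a nonzero kernel $\theta \ge 0$ in $C_c^\infty(G)$, Step 1 allows us to define $S^\theta(E) \in L^1(w)$ by
\[
S^\theta(E)(y) = \int \theta(g) \, S(gE,gy) \dd g.
\]
Let $\Sigma$ be the set of all nonempty finite sums of such maps, where both $S$ and $\theta$ may vary. By equivariance, the minimizers of $E \mapsto U(E)(f)$ are exactly the members of $T(f)$, for all $U \in \Sigma$ and $f \in \cC_+$. For $h \in G$ put $(h^*U)(E)(f) = U(hE)(hf)$. This operation replaces $\theta$ by $\theta(\cdot \, h^{-1})$, so $h^*U \in \Sigma$. Right invariance also gives
\[
S^\theta(hB)(f) = s_h(h^{-1}f), \qquad s_h(y) = \int \theta(gh^{-1}) \, S(gB,gy) \dd g,
\]
and $h \mapsto s_h$ is a smooth map into $L^1(w)$. Consequently, $U(E)(f)$ is jointly continuous on $\sA \times \cC$, and $U(E)(gf)$ is smooth in $(E,g)$ for $f \in \cD$. By the product rule,
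\[
\omega_U(\xi) := \frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0} U(e^{t\xi}B)
\]
defines a linear map $\omega_U : \fg \to \cW$. Let $u(g) = U(gB)$, and let $\partial_\xi$ be the left invariant derivative along $t \mapsto g e^{t\xi}$. Then $\partial_\xi \partial_\eta - \partial_\eta \partial_\xi = \partial_{[\xi,\eta]}$, and
\begin{equation} \label{eq:derivative}
\partial_\eta u(g) = \omega_{g^*U}(\eta) \circ g^{-1}.
\end{equation}

\paragraph{Step 3}
Let $\cL = \{ f \in \cD_+ : B \in T(f) \}$, and let $\cN$ be the space of all $v \in \cW$ that vanish on $\cL$. It contains $V$ by the coverage requirement, and it contains every $\omega_U(\xi)$ by the first-order condition. We show that $\dim \cN \le n$, and that there is an $f_* \in \cL$ such that
\begin{equation} \label{eq:regular}
v \in \cN \ \text{ and } \ (D_\xi v)(f_*) = 0 \text{ for all } \xi \in \fg \quad \Longrightarrow \quad v = 0.
\end{equation}

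For compact $\sA' \subset \sA$, the set of $f \in \cC_+$ for which $T(f)$ meets $\sA'$ is closed in $\cC_+$, by the joint continuity in Step 2. Countably many such sets cover $\cC_+$. By Baire's theorem, there are a compact $\sA'$ and a nonempty open $O \subseteq \cC_+$ such that $T(f)$ meets $\sA'$ for all $f \in O$. Pick $f_0 \in O \cap \cD$.

Let $v_1, \ldots, v_m \in \cN$ be linearly independent. Write $E = g_E B$, where $g_E$ has a symmetric positive definite linear part, and put
\[
\Psi(E,f) = \bigl( v_i(g_E^{-1}f) \bigr)_{i \le m}.
\]
Then $\Psi(E,f) = 0$ whenever $f \in \cD_+$ and $E \in T(f)$. Each $\Psi(E,\cdot)$ maps $\cD$ onto $\real^m$. By compactness, there is a finite-dimensional subspace $W \subset \cD$ that is mapped onto $\real^m$ for all $E$ in an open neighborhood $\sA''$ of $\sA'$. Thus $\Psi$ is a smooth submersion on $\sA'' \times (f_0 + W)$. By the parametric form of Sard's theorem, zero is a regular value of $\Psi(\cdot,f)$ on $\sA''$ for almost all $f \in f_0 + W$. Choose such an $f$ in $O$, and choose $E \in T(f) \cap \sA'$. The derivative of $\Psi(\cdot,f)$ at $E$ is onto, so $m \le n$. If the $v_i$ are a basis of $\cN$, its surjectivity yields \eqref{eq:regular} for $f_* = g_E^{-1} f$.

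\paragraph{Step 4}
We find a $U_* \in \Sigma$ for which $\omega := \omega_{U_*}$ restricts to a $K$-equivariant isomorphism $\fp \to \cN$ with $\omega(\iota) = V$.

The map $g \mapsto \omega_{g^*U}(\eta)$ is smooth with values in the finite-dimensional space $\cN$. Differentiating \eqref{eq:derivative} at the identity therefore gives $\partial_\xi \partial_\eta u(\id) - D_\xi \omega_U(\eta) \in \cN$. This has two consequences. First,
\begin{equation} \label{eq:symmetry}
D_\xi \omega_U(\eta) - D_\eta \omega_U(\xi) \in \cN \qquad \text{for all } \xi, \eta \in \fg.
\end{equation}
Second, $Q_U(\xi,\eta) := (D_\xi \omega_U(\eta))(f_*)$ is the Hessian of $g \mapsto u(g)(f_*)$ at a minimum, so it is symmetric and positive semidefinite. By \eqref{eq:regular}, $\omega_U(\eta) = 0$ if and only if $Q_U(\eta,\eta) = 0$. As $Q_U$ is additive in $U$, we get
\[
\ker \omega_{U+U'} = \ker \omega_U \cap \ker \omega_{U'}.
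\]

Choose $U$ so that $\fp \cap \ker \omega_U$ has minimal dimension, and let $\eta$ belong to this space. Then $\omega_{U'}(\eta) = 0$ for all $U' \in \Sigma$, and $U(e^{t\eta}B)$ is constant in $t$ by \eqref{eq:derivative}. Hence $e^{t\eta}B \in T(f)$ for all $f \in \cL$, and the coverage requirement gives $V \circ e^{-t\eta} \in \cN$ for all $t$. These bounded functions span a finite-dimensional space, which must contain their derivative $\eta^\flat \sigma$. This forces $\eta = 0$. So $\omega_U$ is injective on $\fp$, and it maps $\fp$ onto $\cN$ by Step 3.

Now replace each kernel in $U$ by a larger kernel that is right invariant under $K$. This adds a member of $\Sigma$ to $U$ and so preserves injectivity. The result $U_*$ satisfies $h^*U_* = U_*$ for $h \in K$, so $\omega$ is $K$-equivariant. As $V$ is $K$-invariant, $\omega(\iota) = \kappa V$ for some $\kappa \ne 0$. Since $0 \le Q_{U_*}(\iota,\iota) = \kappa \int f_* \dd\sigma$, we can rescale the kernels to get $\kappa = 1$.

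\paragraph{Step 5}
We describe $\cN$ and compare $\omega_U$ with $\omega$.

By \eqref{eq:symmetry}, $\eta \mapsto D_\iota \omega(\eta) - D_\eta V$ maps $\fp$ into $\cN$. This map is $K$-equivariant, so on $\fp_j$ it equals $\nu_j \omega$ for some $\nu_j \in \real$. Thus, for $\eta \in \fp_j$, the generalized function $v = \omega(\eta)$ solves $-y \cdot \nabla v - \nu_j v = \eta^\flat \sigma$. It follows that, for some $c_j \in \real$,
\begin{equation} \label{eq:formN}
\omega(\eta)(y) = |y|^{-\nu_j} \, \eta^\flat(y/|y|) \, \bigl( c_j + \one{|y| \le 1} \bigr) \qquad \text{on } \real^d \setminus \{0\}.
\end{equation}
Indeed, the right-hand side with $c_j = 0$ solves the equation there. Its difference from $\omega(\eta)$ is homogeneous of degree $-\nu_j$, and so is $|y|^{-\nu_j}$ times a generalized function on the sphere. The latter depends linearly and equivariantly on $\eta$, so it equals $c_j \eta^\flat$.

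By \eqref{eq:formN}, the members of $\cN$ are piecewise smooth near the sphere, and $[\omega(\eta)] = \eta^\flat$. In particular, $v \mapsto [v]$ is an isomorphism from $\cN$ onto $\cP$. For any $U \in \Sigma$, the expression in \eqref{eq:symmetry} therefore has no singular part on the sphere. Taking $\xi = \iota$ gives
\begin{equation} \label{eq:jump}
[\omega_U(\eta)] = J_U \, \eta^\flat \quad \text{for all } \eta \in \fg, \qquad \text{where } J_U = [\omega_U(\iota)] \in \cP.
\end{equation}
So multiplication by $J_U$ preserves $\cP$. All powers of $J_U$ lie in this finite-dimensional space, whence $J_U$ satisfies a polynomial equation and takes finitely many values. If $d \ge 2$ the sphere is connected, and $J_U$ is constant.

In Steps 6 and 7 we assume that $J_U$ is constant for every $U \in \Sigma$, so that each $\omega_U$ is a multiple of $\omega$. The remaining case, in which $d = 1$, is treated in Step 8.

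\paragraph{Step 6}
We show that there are $p, c \in \real$ such that every $U \in \Sigma$ satisfies
\begin{equation} \label{eq:smoothform}
U(E) - U(B) = \lambda_U \, S^\circ_{p,c}(E,\cdot) \qquad \text{for all } E \in \sA,
\end{equation}
where $\lambda_U \ge 0$ and $\lambda_{U_*} = \alpha$.

Write $\omega_{g^*U} = q_U(g) \, \omega$, where $q_U$ is smooth. It is nonnegative, because $Q_{g^*U}(\iota,\iota) \ge 0$. Inserting \eqref{eq:derivative} in the commutator relation gives
\begin{equation} \label{eq:commutator}
(\partial_\xi q_U) \, \omega(\eta) - (\partial_\eta q_U) \, \omega(\xi) + q_U \bigl\{ D_\xi \omega(\eta) - D_\eta \omega(\xi) - \omega([\xi,\eta]) \bigr\} = 0.
\end{equation}
Given $\xi$, choose $\eta$ and $f \in \cD$ with $\omega(\eta)(f) = 1$ and $\omega(\xi)(f) = 0$, which is possible as $n \ge 2$. Evaluating \eqref{eq:commutator} at $f$ yields $\partial_\xi q_U = \mu(\xi) q_U$, where the number $\mu(\xi)$ depends on neither $g$ nor $U$. So $q_U(g e^\xi) = e^{\mu(\xi)} q_U(g)$.

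The exponentials generate $G_0 = \{ g : \det g > 0 \}$. Hence $q_U = q_U(\id) \chi$ on $G_0$, where $\chi = q_{U_*}$ is a smooth homomorphism into $(0,\infty)$. The commutator subgroup of $G_0$ is $\{ g : \det g = 1 \}$, so for some $p \in \real$
\[
\chi(g) = r(gB)^p \qquad \text{and} \qquad \mu(\xi) = \frac{p}{d} \dv \xi.
\]
As $G_0$ is connected and acts transitively on $\sA$, \eqref{eq:derivative} shows that $U - q_U(\id) U_*$ is constant on $\sA$. It remains to identify $U_*$.

Put $\pi(\xi) = D_\xi + \mu(\xi)$. Then \eqref{eq:commutator} becomes
\begin{equation} \label{eq:cocycle}
\pi(\xi) \omega(\eta) - \pi(\eta) \omega(\xi) = \omega([\xi,\eta]).
\end{equation}
For constant fields this is the condition of vanishing curl. So there is a generalized function $\rho$ on $\real^d$ with $\omega(b) = -b \cdot \nabla \rho$ for all constant fields $b$. By averaging, we may take $\rho$ to be $K$-invariant. The map $\xi \mapsto \pi(\xi) \rho$ also satisfies \eqref{eq:cocycle}, by the commutator relation for $g \mapsto \chi(g) \, \rho \circ g^{-1}$. Hence so does $\omega'(\xi) = \omega(\xi) - \pi(\xi) \rho$.

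Now $\omega'$ vanishes on the constant fields, which form an ideal of $\fg$. Thus \eqref{eq:cocycle} gives $b \cdot \nabla \omega'(\xi) = 0$ for all $b$, and each $\omega'(\xi)$ is a constant. The only $K$-invariant linear forms on $\fg$ are the multiples of the divergence, so for some $\gamma \in \real$
\begin{equation} \label{eq:omega}
\omega(\xi) = \pi(\xi) \rho + \frac{\gamma}{d} \dv \xi.
\end{equation}
Comparing derivatives by means of \eqref{eq:derivative}, we find that
\begin{equation} \label{eq:integrated}
U_*(gB) - r(gB)^p \, \rho \circ g^{-1} - \gamma \, \varphi_p(r(gB))
\end{equation}
does not depend on $g \in G_0$.

For $\xi = \iota$, equation \eqref{eq:omega} reads $y \cdot \nabla \rho = p\rho + \gamma - V$. Away from the origin this is an ordinary differential equation in $|y|$, so $\rho$ is a continuous function there. By adding a constant to $\rho$ and adjusting $\gamma$, we may assume that $\rho$ vanishes on the sphere. Write $\gamma = \alpha(1+c)$. Then $\gamma - V = \alpha c + \one{|y| > 1}$, and the solution is
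\[
\rho(y) = \varphi_p(|y|)_+ + \alpha c \, \varphi_p(|y|), \qquad y \ne 0.
\]
By \eqref{eq:integrated}, $\rho(\cdot - b) - \rho = U_*(B+b) - U_*(B)$ is locally integrable. For $b \ne 0$ the first term is continuous near the origin. So $\rho$ is an integrable function near the origin, and the formula determines it on all of $\real^d$. Since $r^p \varphi_p(R/r) = \varphi_p(R) - \varphi_p(r)$, the expression \eqref{eq:integrated} equals $U_*(gB) - \alpha S_{p,c}(gB,\cdot)$. This proves \eqref{eq:smoothform}.

\paragraph{Step 7}
We remove the smoothing.

By \eqref{eq:smoothform} for $U_*$, the score $S^\circ_{p,c}$ is strictly consistent for $T$ on $\cC_+$. Let $H_0$ be its Bayes risk, which is continuous on $\cC_+$ as in Step 1. Let $S$ be any strictly consistent scoring function, with Bayes risk $H$. Take kernels $\theta_i$ with integral one whose supports shrink to the identity. By equivariance and \eqref{eq:smoothform}, there are $\lambda_i \ge 0$ such that
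\[
\int \theta_i(g) H(gf) \dd g = \min_E S^{\theta_i}(E)(f) = S^{\theta_i}(B)(f) + \lambda_i H_0(f), \qquad f \in \cC_+.
\]
The left-hand side tends to $H(f)$. By Step 1, $S^{\theta_i}(E)$ is bounded in $L^1(w)$ for each $E$. So the $\lambda_i$ are bounded, and along a subsequence we obtain $H = \ell + \lambda H_0$ on $\cC_+$, where $\lambda \ge 0$ and $\ell$ is a bounded linear functional.

By Mazur's theorem, a continuous concave function on an open convex subset of a separable Banach space is G\^ateaux differentiable on a dense set \citep[Theorem 1.20]{Phelps1993}. Let $H_0$ be differentiable at $f_1 \in \cC_+$. By \eqref{eq:homogeneous}, $H_0(gf) - r(gB)^p H_0(f)$ is linear in $f$, so $H_0$ and $H$ are differentiable at every $gf_1$. Each $E \in \sA$ belongs to $T(gf_1)$ for some $g$. At this point $S(E,\cdot)$ and $S^\circ_{p,c}(E,\cdot)$ are the unique supergradients of $H$ and $H_0$. Therefore
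\[
S(E,\cdot) = \ell + \lambda S^\circ_{p,c}(E,\cdot) \qquad \text{for every } E \in \sA.
\]
Taking $E = B$ shows that $\ell = 0$. Moreover $\lambda > 0$, since otherwise every ellipsoid would be optimal. Thus $S$ is equivalent to $S_{p,c}$, and $T = T_{p,c}$ on all of $\cF$.

\paragraph{Step 8}
Finally, let $d = 1$ and suppose that some $J_U$ is not constant. We show that $T$ is the equal-tailed or the mean-preserving interval.

Let $\tau$ be the constant field $1$, and let $\psi = \omega(\tau)$. Then $\cN$ is spanned by $V$, which is even, and $\psi$, which is odd. Write $J_U(\pm 1) = j_0 \pm j_1$, where $j_1 \ne 0$. By \eqref{eq:jump}, $\omega_U(\iota) = j_0 V + j_1 \psi$ and $\omega_U(\tau) = j_0 \psi + j_1 V$. Applying \eqref{eq:symmetry} to $U$ and $U_*$, we see that $D_\iota V - D_\tau \psi = \sigma + \psi'$ lies in $\cN$. It is even, so $\psi' = sV - \sigma$ for some $s \in \real$. Thus $\psi$ is the odd function with
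\[
\psi(y) = s \alpha y \ \text{ for } 0 < y < 1, \qquad \psi(y) = s - 1 + s(\alpha-1) y \ \text{ for } y > 1.
\]
If $s \ne 0$, comparison with \eqref{eq:formN} gives $\nu_1 = -1$ and then $s = 1$. Therefore
\[
\text{(a)} \quad \psi(y) = \one{y < -1} - \one{y > 1} \qquad \text{or} \qquad \text{(b)} \quad \psi(y) = y V(y).
\]
In case (b), apply \eqref{eq:cutoff} to a nonnegative $f \in \cD$ that vanishes for $y \le 1$ and equals $y^{-k}$ for large $y$. The limit is finite, so $k > 2$. In both cases $\psi \in L^1(w)$, and $\psi(f) = \int \psi f \dd y$ for all $f \in \cD$.

Put $V_E = (V \circ g_E^{-1}, \psi \circ g_E^{-1})$. The equations $\E_F V_E(Y) = 0$ have a unique solution $E = T_0(F)$. It is the equal-tailed interval in case (a), and the mean-preserving interval in case (b), provided that $F$ has a finite mean. Since $V, \psi \in \cN$, we have $T = T_0$ on $\cD_+$.

To extend this to $\cF$, fix $E \ne E'$ and let $\Delta = S(E',\cdot) - S(E,\cdot)$ for a strictly consistent $S$. The convex cone $\{ (V_E(f), \Delta(f)) : f \in \cD_+ \} \subseteq \real^3$ does not meet the ray $\{ (0,0,t) : t < 0 \}$. So there is a nonzero pair $(z,t) \in \real^2 \times [0,\infty)$ such that $t\Delta - z \cdot V_E$ is nonnegative on $\cD_+$, and hence almost everywhere. If $t = 0$, then $z \cdot V_E$ has constant sign and integrates to zero against a positive density, which forces $z = 0$. So we may take $t = 1$, and
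\begin{equation} \label{eq:Lagrange}
\Delta \ge z \cdot V_E \qquad \text{almost everywhere}.
\end{equation}
By strict consistency on $\cD_+$, the inequality is strict on a set of positive measure.

In case (b), every $F \in \cF$ has a finite mean. To see this, note that $z_2 \ne 0$ for some $E'$. Otherwise $E$ would be optimal for every $f \in \cD_+$ under which it has coverage $1-\alpha$, contrary to $T = T_0$. For this $E'$, use \eqref{eq:Lagrange} and its counterpart with $E$ and $E'$ interchanged. They place $\Delta$ between two affine functions outside a compact set. The slopes must agree, and they are nonzero. So the integrability of $\Delta$ implies that of $|y|$.

Now let $F \in \cF$ and $E = T_0(F)$. As $F$ has a positive density, \eqref{eq:Lagrange} gives $\E_F \Delta(Y) > 0$ for every $E' \ne E$. Hence $T = T_0$, which is $T_{1,0}$ or $T_{2,-1}$ by Examples~\ref{ex:ETI} and \ref{ex:MPI}. Together with Step 7, this proves both parts of the theorem.

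\subsection*{Proof of Theorem~\ref{th:price}}

We begin with the upper bound in (i). The score \eqref{eq:newscore} is equivalent to $S_{1,c}$. Write $[a,b] = [m-r,m+r]$. The function $\E_F S^\circ_{1,c}([a,b],Y)$ is convex and differentiable in $(m,r)$, so its minimizers are its stationary points. With $t = F(a)$, these are given by
\[
F(b) = t + 1 - \alpha \qquad \text{and} \qquad \frac{2t}{\alpha} - 1 + c \, (2F(m) - 1) = 0.
\]
The first equation makes $m$ a continuous, increasing function of $t \in (0,\alpha)$ with range $\real$. The left-hand side of the second then increases strictly from $-1-c$ to $1+c$, so there is exactly one solution. At this solution
\[
|2F(m) - 1| < 1/c \le 1 - 2\alpha,
\]
that is, $\alpha < F(m) < 1-\alpha$. Hence every interval with probability at least $1-\alpha$ contains $m$. If such an interval has length $L$, it lies in $[m-L,m+L]$, and so $r \le L$. This shows that $\Lambda(T_{1,c}) \le 2$. Equality follows from (ii).

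For (ii) and (iii), let $T$ be elicitable with $C = \Lambda(T) < \infty$. By Theorem~\ref{th:classification}, $T = T_{p,c}$. In the notation of its proof,
\[
\bar S(E,f) = \int S^\circ_{p,c}(E,y) f(y) \dd y
\]
is jointly continuous on $\sA \times \cC$. This follows from \eqref{eq:smoothform} and Step 2, or by dominated convergence in the two cases of Step 8.

Fix continuous probability densities $f_{\mathrm{in}}$ and $f_{\mathrm{out}}$, where $f_{\mathrm{in}}$ is supported in $B$, and $f_{\mathrm{out}}$ is positive exactly on $\{ 1 < |y| < 2 \}$. For small $\delta > 0$, let $F$ have the density
\[
f = (1-\alpha) \, \delta^{-d} f_{\mathrm{in}}(\cdot/\delta) + \alpha f_{\mathrm{out}} \in \cC.
\]

We first find a small minimizer of $\bar S(\cdot,f)$. Choose a density $f' \in \cC_+$ that gives mass at least $1-\alpha$ to $\delta B$. The densities $f_i = (1 - 1/i) f + f'/i$ lie in $\cC_+$ and do the same, so any $E_i \in T(f_i)$ has $r(E_i) \le C\delta$. Moreover, $F(E_i) \to 1-\alpha$. By Lemma~\ref{le:compact}, a subsequence converges to some $E \in \sA$. Then $E$ minimizes $\bar S(\cdot,f)$, and $F(E) = 1-\alpha$ and $r(E) \le C\delta$.

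Next we enlarge it. The mass of $E$ under $f_{\mathrm{out}}$ is $O(\delta^d)$. So for small $\delta$, the ellipsoid $\delta^{-1}E$ has mass at least $\frac12$ under $f_{\mathrm{in}}$ and radius at most $C$. By Lemma~\ref{le:compact} it lies in a compact set that does not depend on $\delta$. Thus the center of $E$ is $O(\delta)$, and all its semi-axes are of exact order $\delta$. Let $E'$ be the largest concentric dilate of $E$ that is contained in $B$. Then $r(E')$ is bounded away from zero as $\delta \to 0$, and $r(E') = 1 - O(\delta)$ if $d = 1$. Since $F(E) = F(B) = 1-\alpha$, every dilate between $E$ and $E'$ has coverage $1-\alpha$. By \eqref{eq:radial}, $E'$ also minimizes $\bar S(\cdot,f)$.

By equivariance there is a density $f'' \in \cC_+$ with $E' \in T(f'')$. For $\eps \in (0,1)$, the distribution $F_\eps$ with density $(1-\eps) f + \eps f''$ lies in $\cF$. As $E'$ is optimal for both components, $E' \in T(F_\eps)$.

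Finally, let $I = [-\delta, 1+\delta]$ if $d = 1$. If $d \ge 2$, let $I$ be a centered ellipsoid with semi-axes $2, \delta, \ldots, \delta$. In either case $F(I) > 1-\alpha$, so $F_\eps(I) > 1-\alpha$ for small $\eps$. Therefore $C \ge r(E')/r(I)$. As $\delta \to 0$, this ratio tends to $2$ if $d = 1$ and to infinity if $d \ge 2$.

\subsection*{Proof of Theorem~\ref{th:approximation}}

Let $E'$ attain $r_\beta(F)$. Taking expectations in \eqref{eq:sandwich} and using the optimality of $E_p$, we get
\[
1 - r(E_p)^p \le |p| \, \E_F S_{p,0}(E',Y) \le 1 - r_\beta(F)^p \, (1 - \beta/\alpha),
\]
which is (i).

Let $E_*$ attain $r_\alpha(F)$, and let $t > 1$. As $F$ has a positive density, the concentric dilate of $E_*$ by the factor $t$ has coverage $1-\beta$ for some $\beta \in (0,\alpha)$. By (i), $\limsup_{p \to -\infty} r(E_p) \le t \, r_\alpha(F)$. Since $t$ is arbitrary and $r(E_p) \ge r_\alpha(F)$, the radii converge. By Lemma~\ref{le:compact}, the $E_p$ eventually lie in a compact set, and every limit point is a minimum volume ellipsoid. This proves (ii).

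For (iii) we use an inequality of \citet{Lovasz1993}, see also \citet{Guedon1999}. It states that $1 - P(tB) \le (1 - P(B))^{(t+1)/2}$ for every log-concave probability measure $P$ and every $t \ge 1$. After an affine map that takes $E_*$ to $B$, it gives $r_\beta(F) \le t \, r_\alpha(F)$ for $\beta = \alpha^{(t+1)/2}$. Now apply (i) with $t = 1 + 2/|p|$. The rate follows from $1 - \alpha^{1/|p|} \sim \log(1/\alpha)/|p|$.

\end{document}
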